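\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\bigskip}

\def\opt{{\mathrm{opt}}}
\def\posu{{\mathrm{PoSU}}}
\def\E{{\mathbb{E}}}

\begin{document}

\title{The price of strategic uncertainty \\ (down to the leading constant)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study the scheduling task of Feige and Tennenholtz, in which $n$ players compete, without payments, for one machine that stops at a common deadline. Each player knows only the distribution of the length of his job. For jobs with two possible lengths at most a factor of~2 apart, the best ratio within which a truthful scheduler can approximate maximum welfare was known to lie between roughly $2^{\sqrt{\log n}}$ and $2^{2\sqrt{\log n}}$. We prove the following.

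\begin{enumerate}

\item This ratio is $(1+o(1))\,2^{\sqrt{2\log n}}/(2\sqrt{2}\,e)$.

\item If lengths are known within a factor of $c$, the best ratio is $\min_{k\ge 1}(n\,c^{k(k-1)/2})^{1/(k+1)}$ up to absolute constant factors, for all $n$ and all $c>1$. The leading constant is $1/e$ whenever $1/\log n\ll\log c\ll\log n$. For $\log c=O(1/\log n)$ we find the exact limiting ratio, allowing the loss of a constant number of jobs.

\item A preemptive scheduler with dominant strategies that never idles while a job is waiting can guarantee each player a $(1+o(1))/\ln n$ fraction of his fair share, and in general no more.

\end{enumerate}

The upper bounds on the welfare ratio are attained by nonadaptive schedulers in dominant strategies. The lower bounds apply to every Bayes--Nash equilibrium of every scheduler.
\end{abstract}

\newpage

\section{Introduction}

This paper asks how much efficiency is lost when players who compete for a resource know their own needs only approximately. We work with the task SSCD (Strategic Scheduling with a Common Deadline) of Feige and Tennenholtz~\cite{FT}. A machine is available for $D$ units of time. Each of $n$ players owns one job, and gets payoff~1 if it is completed and~0 otherwise. A scheduler collects reports about the jobs and decides how to share the machine. It cannot charge money, and it wants to complete many jobs.

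If players know their lengths exactly, nothing is lost. One serves the shortest reports first and aborts each job when its reported time is up, so understating a length is pointless. A little uncertainty changes this. A player whose job almost surely needs two hours, but might need only one, is happy to take a one hour slot, and will almost surely waste it. The scheduler can draw him away by offering a small chance of a two hour slot. But this offer attracts players whose jobs almost surely need four hours, and these must be drawn away in turn. Using such a chain, it is shown in~\cite{FT} that no constant fraction of the maximum welfare can be guaranteed. The loss is called there the {\em price of strategic uncertainty}.

We determine this price. The main step is to find how fast the chance of getting a slot can decrease from one link of the chain to the next, if every player is to make good use of the offer he prefers. The answer is an explicit function, and the same function governs both our scheduler and our hard instances.

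\subsection{The underlying model}

We use the {\em random length / quantitative private input} model of~\cite{FT}. Throughout, $\log$ is to base~2.

{\bf Jobs.} The lengths $\ell_1,\ldots,\ell_n$ are independent positive random variables. The private input of player $i$ is the function $f_i(t)=\Pr[\ell_i\le t]$.

{\bf Schedulers.} A scheduler sees the reports, may toss coins, and notices when a job finishes. It has no other information about lengths. A general scheduler may use {\em preemption}, that is, stop a job and resume it later. A {\em nonadaptive} scheduler gives each job a single slot in advance, with total length at most $D$.

{\bf Incentives.} A report is {\em dominant} for a player if it maximizes his probability of finishing, whatever the reports and the actual job lengths of the others. A scheduler is {\em truthful} if reporting $f_i$ is always dominant. In our lower bounds on welfare ratios, private inputs are drawn independently from a known prior, and we only assume a Bayes--Nash equilibrium. Honest reporting to a truthful scheduler is a special case.

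{\bf Welfare.} We write $W$ for the expected number of completed jobs, and $\opt$ for the expected size of the largest set of jobs of total length at most $D$. This benchmark knows the actual lengths. Our lower bounds, and hence all our welfare results, also hold for the weaker benchmark that knows only the $f_i$.

\subsection{Main results for welfare}

\begin{definition}
For $c>1$, a job is {\em $c$-bounded} if its length lies with probability~1 in some interval $[x,cx]$. Let $\posu(n,c)$ be the infimum of those $R$ for which some truthful scheduler achieves $W\ge\opt/R$ on every collection of $n$ $c$-bounded jobs whose lengths are at most $D$.
\end{definition}

Without the condition that each job fits by itself, no ratio below $n$ is possible, because of instances with $\opt=1$ (Appendix~\ref{sec:fit}). Our upper bounds remain valid without this condition if an additive loss of less than one job is allowed.

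The {\em near deterministic} jobs of~\cite{FT} are the 2-bounded jobs with at most two possible lengths. For these jobs, the proofs of Theorems~2 and~15 in~\cite{FT} give a lower bound of order $2^{\sqrt{\log n}}$ and an upper bound of order $2^{2\sqrt{\log n}}$. We improve both.

\begin{thm}
\label{thm:near}
As $n\to\infty$,
\[
\posu(n,2)=(1+o(1))\,\frac{2^{\sqrt{2\log n}}}{2\sqrt2\,e}.
\]
The same formula holds if only near deterministic jobs are allowed.
\end{thm}

This is one case of a theorem about every level of uncertainty. Let
\[
\Psi(n,c)=\min_{k\in\{1,2,\ldots\}}\left(n\,c^{k(k-1)/2}\right)^{1/(k+1)}.
\]

\begin{thm}
\label{thm:main}
\begin{enumerate}
\item For all $n\ge1$ and $c>1$ we have $\posu(n,c)=\Theta(\Psi(n,c))$, with absolute implied constants.
\item If $c=c(n)$ satisfies $\ln c\cdot\ln n\to\infty$ and $\ln c/\ln n\to0$, then $\posu(n,c)=(1/e+o(1))\,\Psi(n,c)$.
\end{enumerate}
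The upper bounds are attained by nonadaptive schedulers. The lower bounds use jobs with at most two possible lengths, and hold in Bayes--Nash equilibrium and with preemption.
\end{thm}

For fixed $c$, item~(2) reads $\posu(n,c)=(1+o(1))\,e^{-1}c^{-3/2}\exp\sqrt{2\ln c\,\ln n}$. For $c\ge\sqrt n$ we have $\Psi=\sqrt n$, in agreement with the bounds of~\cite{FT} for arbitrary distributions. For $c=n^{\Omega(1)}$ we determine the order of the ratio but not its leading constant.

At the other end of the range, the ratio is bounded exactly when $c=1+O(1/\log n)$. Here we allow the loss of a constant number of jobs, as is customary for packing problems, and again get an exact answer. Let $h(\eta)=-\eta\ln\eta-(1-\eta)\ln(1-\eta)$. For $\beta\ge0$, define $R_\beta\ge1$ by
\[
I(R_\beta)=\beta,\qquad\mbox{where}\qquad I(R)=\int_{1/R}^1\frac{h(\eta)}{\eta^2}\,d\eta .
\]

\begin{thm}
\label{thm:window}
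Suppose that $\ln c\cdot\ln n\to\beta<\infty$, and fix $R'\ge1$. For all large $n$, the following hold for collections of $n$ $c$-bounded jobs.
\begin{enumerate}
\item If $R'>R_\beta$, a truthful nonadaptive scheduler guarantees $W\ge\opt/R'-O(1)$. The additive term depends only on $R'$ and $\beta$.
\item If $R'<R_\beta$, every truthful scheduler has an instance with $W\le\opt/R'-n^{\Omega(1)}$.
\end{enumerate}
\end{thm}

Since $R_\beta=1$ only for $\beta=0$, uncertainty is asymptotically free exactly when $c=1+o(1/\log n)$.

\subsection{Main results for complete schedulers}

The following notions are from~\cite{FT}.

\begin{definition}
The {\em fair share} of player $i$ is the maximum of $f_i(t)D/(nt)$ over $D/n\le t\le D$. A scheduler is {\em $\rho$-fair} if each job finishes with probability at least $\rho$ times its fair share. It is {\em complete} if all jobs finish whenever $\sum_i\ell_i\le D$.
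\end{definition}

A truthful $1/2$-fair scheduler is given in~\cite{FT}. Tossing a coin between it and ours gives a $1/4$-fair scheduler with welfare ratio $O(\Psi)$. Neither is complete. It is shown in~\cite{FT} that complete schedulers without preemption are only $O(1/n)$-fair. With preemption, that paper obtains $\Omega(1/\log n)$-fairness in dominant strategies and $\Omega(1)$-fairness in Nash equilibrium. This leaves the question whether completeness, dominant strategies and $\Omega(1)$-fairness can hold together. We show that they cannot.

In this part, as in the corresponding part of~\cite{FT}, time proceeds in steps and lengths are positive integers.

\begin{thm}
\label{thm:trivial}
Let $n\ge2$, and let $G\subseteq\{1,\ldots,D\}$ be a nonempty set whose elements are at least $n-1$ apart. In every complete scheduler with dominant strategies (preemption allowed), each player has one report that is dominant for all distributions on $G$.
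\end{thm}

For $n=2$ one may take $G=\{1,\ldots,D\}$, which recovers the theorem of~\cite{FT} that complete schedulers for two players are trivial. Let $H_n=\sum_{k=1}^n1/k$.

\begin{thm}
\label{thm:fair}
Let $n\ge2$ and $D=nu$ for an integer $u\ge n-1$. If a complete scheduler with dominant strategies (preemption allowed) is $\rho$-fair, then $\rho\le1/H_n$. There is a complete preemptive scheduler that ignores the reports and is $1/(H_n+1)$-fair.
\end{thm}

\subsection{Related work}

The closest work is~\cite{FT}, and we know of no later improvement to its bounds. We take from it the model, the chain of two-valued jobs, and the principle of letting players choose among lotteries over running times. We also use the envelope argument of Myerson~\cite{Myerson}, the consensus technique of Goldberg and Hartline~\cite{GH}, and the representation of decision trees by low degree polynomials (see~\cite{NS}). Appendix~\ref{sec:related} has further references.

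\section{Proofs -- welfare}

We begin with an informal calculation that explains the exponent in Theorem~\ref{thm:near}. It is not used in the proofs. Let $D=K$, and suppose that there are $K$ jobs of length~1. To hold the welfare down to $K/R$, slots of length $c^j$ must succeed with probability at most $c^j/R$. So the jobs that want such a slot must outnumber those that fit in it by a factor of $R/c^j$. Since jobs are $c$-bounded, all of them fit in a slot of length $c^{j+1}$. This suggests $n\approx K\prod_{c^j<R}(R/c^j)$. For $K=R$ and $c=2$ we get $\log n\approx(\log R)^2/2$.

To find the leading constant, the factor $R/c^j$ has to be replaced by $g(c^j/R)$, where
\[
g(\eta)=\frac{1}{\eta\,(1-\eta)^{(1-\eta)/\eta}}=e^{h(\eta)/\eta}\quad\mbox{for }0<\eta<1,\qquad g(\eta)=1\quad\mbox{for }\eta\ge1 .
\]
The function $g$ is nonincreasing, because $h$ is concave and $h(0)=0$. The inequalities $\eta\le-\ln(1-\eta)\le\eta/(1-\eta)$ give
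\begin{equation}
\label{eq:g}
1/\eta\;\le\;e^{1-\eta}/\eta\;\le\;g(\eta)\;\le\;e/\eta\qquad(0<\eta\le1).
\end{equation}
Let $\Gamma(R)=\prod_{j\ge0}g(c^j/R)$. Roughly speaking, the next two propositions say that a loss of a factor $R$ can be forced on instances with optimum $K$ when $n$ exceeds $K\Gamma(R)$, and not before.

\subsection{The lower bound}

\begin{proposition}
\label{pro:lower}
Let $c>1$, $0<\delta\le1/2$ and $(1-\delta)R>1$. Let $K\ge R$ be an integer, and let $n\ge2K\Gamma(R)/\delta$. There is a prior on $c$-bounded jobs, each with at most two possible lengths, both at most $D$, with the following property. If the $n$ private inputs are drawn independently from it, then in every Bayes--Nash equilibrium of every scheduler,
\[
\E[\opt]\ge K-\frac{\sqrt K}{2}\qquad\mbox{and}\qquad\E[W]\le\frac{1+\delta}{1-\delta}\cdot\frac KR .
\]
\end{proposition}

\begin{proof}
Scale time so that $D=K$. Let $m\ge1$ be the least integer with $c^m\ge(1-\delta)R$. Put $t_m=(1-\delta)R$ and $B_0=K$, and for $0\le j<m$ put
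\[
t_j=c^j,\qquad\eta_j=t_j/R<1-\delta,\qquad a_j=(1-\eta_j)/\eta_j,\qquad B_{j+1}=g(\eta_j)B_j .
\]
Then $t_j<t_{j+1}\le ct_j$ and $B_m\le K\Gamma(R)$. We describe the prior by weights that sum to $n$.

\begin{itemize}
\item {\em Unit jobs} have length~1. Their weight is $K$.
\item For $0\le j<m$ and $0\le\epsilon\le\eta_j$, a job of {\em type $(j,\epsilon)$} has length $t_j$ with probability $\epsilon$, and length $t_{j+1}$ otherwise. The weight has density $B_{j+1}w_j(\epsilon)$, where $w_j(\epsilon)=(1-\epsilon)^{a_j-1}/\eta_j$.
\item {\em Top jobs} have length $t_m$. They get the remaining weight, which we call $N$.
\end{itemize}

Since $B_j=\eta_j(1-\eta_j)^{a_j}B_{j+1}$, the types with index $j$ have total weight
\[
B_{j+1}\,\frac{1-(1-\eta_j)^{a_j}}{1-\eta_j}\le\frac{B_{j+1}-B_j}{\delta}.
\]
So all jobs other than the top jobs have weight at most $B_m/\delta$, and $N\ge n-B_m/\delta\ge B_m/\delta$.

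The number $X$ of unit jobs has mean $K$ and variance at most $K$. Running only these jobs gives $\E[\opt]\ge\E\min(X,K)=K-\frac12\E|X-K|\ge K-\sqrt K/2$.

Fix an equilibrium and a player $i$. For a possibly randomized report $\sigma$, let $P_\sigma(t)$ be the probability that his job finishes if he reports $\sigma$ and its length is $t$. This probability is over the inputs, reports and lengths of the others, and the coins of the scheduler. Until the job has run for time $t$, the scheduler cannot tell length $t$ from a larger length. Hence a job of any length at least $t$ uses at least $t$ time units with probability $P_\sigma(t)$. Define
\[
V_j=\sup_\sigma P_\sigma(t_j),\qquad U_j(\epsilon)=\sup_\sigma\,\bigl[\epsilon P_\sigma(t_j)+(1-\epsilon)P_\sigma(t_{j+1})\bigr].
\]
The function $U_j$ is Lipschitz, $U_j(0)=V_{j+1}$, and $U_j(\eta_j)\ge\eta_jV_j$. The equilibrium payoff is $V_0$ for a unit job, $V_m$ for a top job, and $U_j(\epsilon)$ for almost every type $(j,\epsilon)$.

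Let $p_j(\epsilon)$ and $q_j(\epsilon)$ be the values of $P_\sigma(t_j)$ and $P_\sigma(t_{j+1})$ for the equilibrium report of type $(j,\epsilon)$. The line $x\mapsto xp_j(\epsilon)+(1-x)q_j(\epsilon)$ lies below $U_j$ and meets it at $\epsilon$. So for almost every $\epsilon$ we have $U_j'=p_j-q_j$, and hence $p_j=U_j+(1-\epsilon)U_j'$. It follows that
\[
(U_j-\eta_jp_j)\,w_j=a_j(1-\epsilon)^{a_j-1}U_j-(1-\epsilon)^{a_j}U_j'=-\frac{d}{d\epsilon}\bigl[(1-\epsilon)^{a_j}U_j\bigr].
\]
Integrating,
\begin{equation}
\label{eq:telescope}
B_{j+1}\int_0^{\eta_j}(U_j-\eta_jp_j)\,w_j\,d\epsilon
=B_{j+1}\bigl[U_j(0)-(1-\eta_j)^{a_j}U_j(\eta_j)\bigr]
\le B_{j+1}V_{j+1}-B_jV_j .
\end{equation}

Let $W_i$ be the overall probability that job $i$ finishes, and $T_i$ the expected time that it uses. Put $S=\sum_{j<m}B_{j+1}\int_0^{\eta_j}t_jp_jw_j\,d\epsilon$. Then $nT_i\ge S+Nt_mV_m$. Summing~(\ref{eq:telescope}) over $j$, the right hand sides telescope to $B_mV_m-KV_0$. Therefore
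\begin{align*}
nW_i&=KV_0+\sum_{j<m}B_{j+1}\int_0^{\eta_j}U_jw_j\,d\epsilon+NV_m\;\le\;\frac SR+(B_m+N)V_m\\
&\le\frac SR+\frac{1+\delta}{(1-\delta)R}\,Nt_mV_m\;\le\;\frac{1+\delta}{1-\delta}\cdot\frac{nT_i}{R}.
\end{align*}
Now sum over the players and use $\sum_iT_i\le D=K$.
\end{proof}

\subsection{The scheduler}

\begin{proposition}
\label{pro:upper}
Let $c>1$, $0<\delta\le1/20$ and $R,K>0$, and let $m\ge0$ be an integer. Suppose that
\begin{equation}
\label{eq:condA}
c^m\le R,\qquad(1-1/c)\,c^m\le\delta R,\qquad c^m\le\delta^3K,
\end{equation}
\begin{equation}
\label{eq:condB}
n\le\delta^2K\,\frac{R}{c^m}\prod_{j<m}g(c^j/R).
\end{equation}
Then a truthful nonadaptive scheduler achieves $W\ge(1-9\delta)(\opt-K)/R$ on every collection of $n$ $c$-bounded jobs. Lengths larger than $D$ are allowed.
\end{proposition}

A {\em lottery} is a random slot length, which we call its {\em prize}. We first construct a menu of lotteries for each time scale $s$, and then show how to choose the scale truthfully.

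Put $\eta_j=c^j/R$ for $0\le j\le m$. Let $V_0=\min(1,1/(\delta R))$ and $V_{j+1}=V_j/g(\eta_j)$. By~(\ref{eq:condA}),
\begin{equation}
\label{eq:V}
1\le RV_0\le1/\delta,\qquad1-1/c\le\delta RV_0,\qquad\eta_{j+1}-\eta_j\le\delta\quad(j<m).
\end{equation}
For $j<m$ we have $\eta_j<1$. Let $a_j=(1-\eta_j)/\eta_j$ and
\[
U_j(\epsilon)=\begin{cases}V_{j+1}(1-\epsilon)^{-a_j}&\mbox{if }0\le\epsilon\le\eta_j,\\ V_j\,\epsilon&\mbox{if }\eta_j\le\epsilon\le1.\end{cases}
\]
By the definition of $g$, both pieces have value $\eta_jV_j$ and slope $V_j$ at $\eta_j$. So $U_j$ is differentiable, increasing and convex, and $U_j(\epsilon)\ge\max(V_{j+1},\epsilon V_j)$. The tangent to $U_j$ at $\epsilon$ takes at~1 and at~0 the values
\[
p_j(\epsilon)=U_j(\epsilon)+(1-\epsilon)U_j'(\epsilon),\qquad q_j(\epsilon)=U_j(\epsilon)-\epsilon U_j'(\epsilon).
\]
By convexity, $p_j\le U_j(1)=V_j$ and $q_j\le U_j(0)=V_{j+1}$. Also $q_j$ is nonincreasing and vanishes for $\epsilon\ge\eta_j$, so $0\le q_j\le p_j$. Finally, $p_j=U_j/\eta_j$ on the first piece and $p_j=U_j/\epsilon$ on the second. Thus
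\begin{equation}
\label{eq:eff}
\eta_jp_j(\epsilon)\le U_j(\epsilon),\qquad q_j(\epsilon)\le U_j(\epsilon).
\end{equation}

{\bf The menu at scale $s$.} Put $t_j=c^js$ for $-1\le j\le m$. Consider a $c$-bounded report $f$, and let $b$ be the largest point of its support. Note that the length is always at least $b/c$. The report is given the following lottery, in which all remaining probability goes to prize~0.

\begin{itemize}
\item {\em Short} ($b\le t_0$): prize $b$ with probability $V_0$.
\item {\em Level $j$} ($t_j<b\le t_{j+1}$, where $0\le j<m$): with $\epsilon=f(t_j)$, prize $t_{j+1}$ with probability $q_j(\epsilon)$, and prize $t_j$ with probability $p_j(\epsilon)-q_j(\epsilon)$.
\item {\em Long} ($b>t_m$): prize $t_m$ with probability $V_m$.
\end{itemize}

\begin{lemma}
\label{lem:best}
Among the lotteries on the menu, a $c$-bounded job is most likely to finish under the one given to its honest report.
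\end{lemma}

\begin{proof}
Every lottery on the menu has a positive prize with probability at most $V_0$. For $0\le j\le m$, it has a prize above $t_{j-1}$ with probability at most $V_j$. No prize exceeds $t_m$.

An honest short job finishes with probability $V_0$, which is therefore best possible. A long job has length above $t_{m-1}$, so it cannot do better than its honest payoff $V_mf(t_m)$.

A job of level $j$ has length above $t_{j-1}$, and its honest payoff is $\epsilon p_j(\epsilon)+(1-\epsilon)q_j(\epsilon)=U_j(\epsilon)$. Another lottery of level $j$ gives it the value at $\epsilon$ of another tangent to $U_j$, which is at most $U_j(\epsilon)$. A lottery that is short or of lower level has no prize above $t_j$, and gives at most $\epsilon V_j\le U_j(\epsilon)$. A lottery that is long or of higher level has a positive prize with probability at most $V_{j+1}\le U_j(\epsilon)$.
\end{proof}

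Given the reports, let $C(s)$ be the sum of the expected prizes at scale $s$. For honest reports, let $W(s)$ be the sum of the finishing probabilities under these lotteries. Write $x^+=\max(x,0)$, and let $\Phi(s)=\sum_i\E(1-\ell_i/s)^+$, which is nondecreasing in $s$. Summing $1=(1-\ell_i/s)+\ell_i/s$ over a set of jobs of total length at most $D$ shows that
\begin{equation}
\label{eq:dual}
\opt\le\Phi(s)+D/s\qquad\mbox{for every }s>0 .
\end{equation}

\begin{lemma}
\label{lem:value}
If $s\le D/K$ and reports are honest, then $(1+2\delta)R\,W(s)\ge\Phi(s)+(C(s)-\delta D)^+/s$.
\end{lemma}

\begin{proof}
Consider one job. Let $U$ be its finishing probability, $T$ its expected prize, and $\phi=\E(1-\ell/s)^+$. If it is short, then by~(\ref{eq:V}),
\[
\phi+\frac Ts\le1-\frac{b}{cs}+\frac bs\le1+\Bigl(1-\frac1c\Bigr)\le(1+\delta)RV_0=(1+\delta)RU .
\]
If it is not short, then $\ell>s/c$. The menu offers prize $s$ with probability $V_0$, so $U\ge V_0f(s)$ by Lemma~\ref{lem:best}. Hence
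\[
\phi\le(1-1/c)f(s)\le\delta RV_0f(s)\le\delta RU .
\]
If it has level $j$, then in addition~(\ref{eq:V}) and~(\ref{eq:eff}) give
\[
T/s=R\bigl[\eta_jp_j+(\eta_{j+1}-\eta_j)q_j\bigr]\le(1+\delta)RU .
\]
Summing over all jobs, $(1+2\delta)R\,W(s)\ge\Phi(s)+C'/s$, where $C'\ge0$ is the sum of the expected prizes of the jobs that are not long. By~(\ref{eq:condB}) and~(\ref{eq:V}), the long jobs contribute to $C(s)$ at most
\[
nV_mt_m=\frac{nV_0c^ms}{\prod_{j<m}g(\eta_j)}\le\delta^2KRV_0s\le\delta Ks\le\delta D .
\]
So $C'\ge(C(s)-\delta D)^+$.
\end{proof}

The lotteries must be held without exceeding the deadline and without changing any player's odds. For this we use a standard coupling, proved in Appendix~\ref{sec:coupling}.

\begin{lemma}
\label{lem:coupling}
Finitely many lotteries with prizes in $[0,M]$ can be drawn jointly, each with its given distribution, so that the sum of the prizes never exceeds its expectation by more than $M$.
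\end{lemma}

Comparing Lemma~\ref{lem:value} with~(\ref{eq:dual}), we want a scale at which $C(s)$ is about $D$. But $C(s)$ depends on the reports. Following~\cite{GH}, we round it to a randomly shifted grid, so that typically no single player can affect the result.

\medskip

\begin{proof} {\bf [Of Proposition~\ref{pro:upper}.]}
Let $s_\nu=(1+\delta)^{-\nu}D/K$ and $M_\nu=c^ms_\nu$ for $0\le\nu\le L$, where $L$ is the least nonnegative integer with $nM_L\le D/2$. Prizes at scale $s_\nu$ are at most $M_\nu$, and $M_0\le\delta^3D$. Let $C_\nu=C(s_\nu)$, and let $C_\nu^{-i}$ be the same sum without player $i$. The scheduler works as follows.

\begin{enumerate}
\item Choose $\xi$ uniformly in $[0,\delta D)$, and let $\Lambda=\xi+\delta D\,\mathbb{Z}$. Let $\hat C_\nu$ be the least point of $\Lambda$ that is at least $C_\nu$.
\item Find the least $\nu$ with $\hat C_\nu\le(1-\delta)D$. It exists because $C_L\le D/2$. If $\nu=0$, give each player his lottery at scale $s_0$. Otherwise choose $\alpha\in[0,1]$ with $\alpha\hat C_{\nu-1}+(1-\alpha)\hat C_\nu=(1-\delta)D$. Give each player the mixture of his lotteries at scales $s_{\nu-1}$ and $s_\nu$, with weights $\alpha$ and $1-\alpha$.
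\item Call player $i$ {\em blocked} if for some $0\le\mu\le L$ the interval $[C_\mu^{-i},C_\mu^{-i}+M_\mu]$ meets $\Lambda$. Blocked players get nothing. Draw the slots of the other players using Lemma~\ref{lem:coupling}.
\end{enumerate}

{\em Feasibility.} The expected prizes sum to at most $(1-\delta)D$, and each prize is at most $\delta^3D$. So the slots always fit.

{\em Truthfulness.} Fix $\xi$ and the reports of all players other than $i$. These determine whether $i$ is blocked. If he is not, they also determine every $\hat C_\mu$, and hence $\nu$ and $\alpha$. By Lemma~\ref{lem:best}, honesty is then optimal at each of the scales in use.

{\em Welfare.} If some player is blocked, then $\Lambda$ comes within $M_\mu$ of $C_\mu$ for some $\mu$. This has probability at most
\[
\sum_\mu\frac{2M_\mu}{\delta D}\le2\delta^2\sum_{\mu\ge0}(1+\delta)^{-\mu}=2\delta(1+\delta)\le3\delta .
\]
Fix a $\xi$ for which nobody is blocked, and let $W_\xi$ be the conditional welfare. If $\nu=0$, then Lemma~\ref{lem:value} and~(\ref{eq:dual}) give $(1+2\delta)RW_\xi\ge\Phi(s_0)\ge\opt-K$. If $\nu>0$, then $\alpha C_{\nu-1}+(1-\alpha)C_\nu\ge(1-2\delta)D$, because rounding adds less than $\delta D$. Applying Lemma~\ref{lem:value} at both scales, and then~(\ref{eq:dual}),
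\[
(1+2\delta)RW_\xi\ge\Phi(s_\nu)+\frac{(1-3\delta)D}{(1+\delta)s_\nu}\ge(1-4\delta)\,\opt .
\]
The proposition follows, since $(1-3\delta)(1-4\delta)/(1+2\delta)\ge1-9\delta$.
\end{proof}

\subsection{Matching the bounds}

For $y\ge1$ let
\[
\Pi(y)=\prod_{j\ge0}\max(1,y/c^j)=\max_{k\ge1}\,y^kc^{-k(k-1)/2}.
\]
The function $y\,\Pi(y)$ is continuous and increasing, equals~1 at $y=1$, and is at least $n$ exactly when $y\ge\Psi=\Psi(n,c)$. So if $k\ge1$ is the integer with $c^{k-1}\le\Psi<c^k$, then
\begin{equation}
\label{eq:psi}
n=\Psi\,\Pi(\Psi)=\Psi\prod_{j<k}\frac{\Psi}{c^j}.
\end{equation}
We check in Appendix~\ref{sec:psi} that $\Psi\to\infty$ and $k\to\infty$ under the hypotheses of item~(2) of Theorem~\ref{thm:main}.

\medskip

\begin{proof} {\bf [Of Theorem~\ref{thm:main}, lower bounds.]}
Whenever Proposition~\ref{pro:lower} applies, it gives
\begin{equation}
\label{eq:lb}
\posu(n,c)\ge\frac{1-\delta}{1+\delta}\Bigl(1-\frac1{2\sqrt K}\Bigr)R .
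\end{equation}
For item~(1) we may assume that $\Psi>16$, as $\posu\ge1$. Take $\delta=1/2$, $R=\Psi/8$ and $K=\lceil R\rceil\le2R$. By~(\ref{eq:g}), $\Gamma(R)\le\Pi(eR)\le\Pi(\Psi)$. So $2K\Gamma(R)/\delta\le\Psi\,\Pi(\Psi)=n$, and~(\ref{eq:lb}) gives $\posu\ge\Psi/48$.

For item~(2), fix $\delta$ and take $R=e^{-1-\delta}\Psi$ and $K=\lceil R\rceil$. For large $n$ we have $K\le\Psi$ and $(1-\delta)R>1$. The number $k'$ of indices $j\ge0$ with $c^j<R$ satisfies $k\ge k'\ge\log_cR\ge(1-o(1))(k-1)$, so it tends to infinity. By~(\ref{eq:g}) and~(\ref{eq:psi}),
\[
K\Gamma(R)\le\Psi\prod_{j<k'}\frac{e^{-\delta}\Psi}{c^j}\le e^{-\delta k'}n=o(n).
\]
So~(\ref{eq:lb}) holds for large $n$. Now let $\delta\to0$.
\end{proof}

\begin{proof} {\bf [Of Theorem~\ref{thm:main}, upper bounds.]}
We use Proposition~\ref{pro:upper} with $K=\delta R$. Its hypotheses follow from
\begin{equation}
\label{eq:simple}
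c^m\le\delta^4R\qquad\mbox{and}\qquad n\le Z:=\delta^3R\cdot\frac R{c^m}\prod_{j<m}g(c^j/R).
\end{equation}
Its conclusion is $W\ge(1-9\delta)(\opt/R-\delta)$, even if lengths may exceed $D$. If no length exceeds $D$, we can remove the additive term. With probability $\delta$ give the whole machine to player~1, whose job then finishes, and otherwise run the scheduler of the proposition. This is truthful and nonadaptive. So~(\ref{eq:simple}) implies $\posu\le R/(1-10\delta)$.

For item~(1), take $\delta=1/20$, $R=\delta^{-4}\Psi$ and $m=k-1$. Then $c^m\le\Psi=\delta^4R$. By~(\ref{eq:g}) and~(\ref{eq:psi}), $Z\ge\delta^3R\prod_{j<k}(R/c^j)=\delta^{3-4(k+1)}n\ge n$.

For item~(2), fix $\delta\le1/20$ and take $R=e^{2\delta-1}\Psi$. Let $m$ be the largest integer with $c^m\le\delta^4R$. For large $n$ we have $0\le m\le k-1$. For $j<m$, inequality~(\ref{eq:g}) gives $g(c^j/R)\ge e^{1-\delta}R/c^j=e^\delta\Psi/c^j$. For $m<j<k$ we have $1\le\Psi/c^j\le Q$, where $Q=e\delta^{-4}$. The number of these latter indices is at most
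\[
1+\log_cQ\le1+k\,\frac{\ln Q}{\ln\Psi}=o(k).
\]
In particular $m=(1-o(1))k$. Using $R\ge\Psi/e$ and~(\ref{eq:psi}),
\[
Z\ge\delta^3e^{-2}e^{\delta m}\,\Psi\prod_{j\le m}\frac\Psi{c^j}\ge\delta^3e^{-2}e^{\delta m}Q^{-o(k)}\,n=e^{(\delta-o(1))k}\,n .
\]
So~(\ref{eq:simple}) holds for large $n$. Now let $\delta\to0$.
\end{proof}

\begin{proof} {\bf [Of Theorem~\ref{thm:near}.]}
By Appendix~\ref{sec:psi}, $\Psi(n,2)=(1+o(1))\,2^{\sqrt{2\log n}-3/2}$. Apply item~(2) of Theorem~\ref{thm:main}. Its lower bound uses only near deterministic jobs, and its upper bound covers all 2-bounded jobs.
\end{proof}

\begin{proof} {\bf [Of Theorem~\ref{thm:window}.]}
For $R\ge1$, the function $x\mapsto\ln g(c^x/R)$ is nonincreasing, and its integral over $x\ge0$ is $I(R)/\ln c$. Comparing the sum with the integral,
\begin{equation}
\label{eq:integral}
\frac{I(R)}{\ln c}\le\ln\Gamma(R)\le\frac{I(R)}{\ln c}+\ln(eR).
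\end{equation}

For item~(1), fix $R\in(R_\beta,R')$ and $\delta\le1/20$ with $(1-9\delta)/R\ge1/R'$. Let $K=R/\delta^3$, and let $m$ be the largest integer with $c^m\le R$. Since $c\to1$, condition~(\ref{eq:condA}) holds for large $n$. By~(\ref{eq:g}), $R/c^m\ge g(c^m/R)/e$. So the right hand side of~(\ref{eq:condB}) is at least $\delta^2K\Gamma(R)/e\ge\Gamma(R)$. For large $n$ this is at least $n$, by~(\ref{eq:integral}) and $I(R)>\beta$. Proposition~\ref{pro:upper} gives $W\ge\opt/R'-\delta^{-3}$.

For item~(2), fix $R\in(R',R_\beta)$ and $\delta\le1/2$ with $(1-\delta)R>(1+\delta)R'$. By~(\ref{eq:integral}), $\Gamma(R)\le n^{I(R)/\beta+o(1)}$. Fix $0<\gamma<1-I(R)/\beta$ and let $K=\lceil n^\gamma\rceil$. For large $n$, Proposition~\ref{pro:lower} applies and gives $\E[\opt/R'-W]=\Omega(K)$. Some instance attains at least this expectation.
\end{proof}

\section{Proofs -- complete schedulers}

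A scheduler has only $D$ steps in which to learn about the jobs. We show that as a result, its behavior on overloaded instances is determined by its behavior on instances that almost fit. On those instances completeness leaves it little freedom. The last step, which looks at the largest length at which two reports differ, follows the two player argument of~\cite{FT}.

Fix a player $i$ and the reports of the others. Let $\ell\in\{1,\ldots,D\}^{n-1}$ list the actual lengths of the other jobs, and let $|\ell|$ be their sum. Let $P^r_t(\ell)$ be the probability that job $i$ finishes if its length is $t$ and its report is $r$.

\begin{lemma}
\label{lem:degree}
If $P^r_t(\ell)=P^{r'}_t(\ell)$ whenever $|\ell|\le D-t+n-1$, then $P^r_t(\ell)=P^{r'}_t(\ell)$ for all $\ell$.
\end{lemma}

\begin{proof}
Let $d=D-t+n-1$. For $y\in\{1,\ldots,D\}^{n-1}$ let $\chi_y(\ell)=\prod_j{\bf 1}[\ell_j\ge y_j]$. We claim that $P^r_t$ lies in the linear span of the functions $\chi_y$ with $|y|\le d$.

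Fix the coins of the scheduler. The event that job $i$ finishes is a disjoint union over histories that end with its $t$-th step. In such a history each other job $j$ has run for some number $x_j\ge0$ of steps, and $\sum_jx_j\le D-t$. The history occurs exactly when $\ell_j=x_j$ for the jobs that finished in it, and $\ell_j\ge x_j+1$ for the rest. Since ${\bf 1}[\ell_j=x_j]={\bf 1}[\ell_j\ge x_j]-{\bf 1}[\ell_j\ge x_j+1]$, its indicator is a combination of functions $\chi_y$ with $y_j\le x_j+1$ for all $j$. These have $|y|\le d$. Averaging over the coins proves the claim.

Thus $P^r_t-P^{r'}_t=\sum_{|y|\le d}\lambda_y\chi_y$. If some coefficient is nonzero, choose $y$ with $\lambda_y\ne0$ and $|y|$ minimal. At $\ell=y$ the sum equals $\lambda_y$, contrary to the hypothesis.
\end{proof}

\begin{lemma}
\label{lem:same}
Let the scheduler be complete, and let $G$ be as in Theorem~\ref{thm:trivial}. Let $r$ and $r'$ be dominant reports for two distributions, each with support exactly $G$. Then $P^r_t=P^{r'}_t$ for all $t\in G$.
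\end{lemma}

\begin{proof}
Otherwise let $t$ be the largest element of $G$ at which the functions differ. By Lemma~\ref{lem:degree} they differ at some $\ell$ with $|\ell|\le D-t+n-1$, say $P^r_t(\ell)>P^{r'}_t(\ell)$. Every smaller $t'\in G$ satisfies $t'+|\ell|\le D$, so completeness gives $P^r_{t'}(\ell)=P^{r'}_{t'}(\ell)=1$. For larger $t'\in G$ the two probabilities agree by the choice of $t$. So against the lengths $\ell$, report $r$ is strictly better than $r'$ for every distribution with support $G$. Hence $r'$ is not dominant, a contradiction.
\end{proof}

\begin{proof} {\bf [Of Theorem~\ref{thm:trivial}.]}
Let $r$ be dominant for one distribution with support $G$. Lemma~\ref{lem:same} holds for all reports of the other players, so $r$ is dominant for every distribution with support $G$. (For another job, a length above $D$ has the same effect on player $i$ as length $D$.) Dominance is a family of weak inequalities that are linear in the distribution. By taking limits, $r$ is dominant for all distributions on $G$.
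\end{proof}

\begin{proof} {\bf [Of Theorem~\ref{thm:fair}.]}
Let $G=\{u,2u,\ldots,nu\}$ and $0<\gamma<1$. Let $F_k$ be the distribution that puts mass $1-\gamma$ on $ku$ and spreads the rest evenly over the other points of $G$. Give every player the private input $F_n$, and let them all use dominant reports.

Let $\pi_{i,k}$ be the probability that job $i$ finishes given that its length is $ku$. This is also the probability that it runs for at least $ku$ steps given that its length is $D$. So job $i$ uses at least $(1-\gamma)u\sum_k\pi_{i,k}$ steps in expectation. There are only $nu$ steps, and hence some player $i$ has $\sum_k\pi_{i,k}\le1/(1-\gamma)$.

Now change the private input of this player to $F_k$. By Lemma~\ref{lem:same}, his new dominant report leaves $\pi_{i,k}$ unchanged. So he finishes with probability at most $\pi_{i,k}+\gamma$, while his fair share is at least $(1-\gamma)/k$. Summing the fairness inequality over $k$,
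\[
\rho\,(1-\gamma)H_n\le\frac1{1-\gamma}+n\gamma .
\]
Letting $\gamma\to0$ gives $\rho\le1/H_n$.

For the positive part we adjust the weights in the random threshold scheduler of~\cite{FT}. Choose $k=1$ with probability $2/(H_n+1)$, and each $k\in\{2,\ldots,n\}$ with probability $1/(k(H_n+1))$. Choose $k$ jobs uniformly at random, and run each until it finishes or has used $\lfloor D/k\rfloor$ steps. Then run all unfinished jobs in a fixed order. This scheduler is complete. For $D/n\le t\le D$, a given job is chosen with $k\le D/t$ with probability
\[
\frac{\lfloor D/t\rfloor+1}{n(H_n+1)}\ge\frac1{H_n+1}\cdot\frac D{nt}.
\]
In that event it finishes whenever its length is at most $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cloud} M.~Babaioff, R.~Lempel, B.~Lucier, I.~Menache, A.~Slivkins and S.~C.-W.~Wong. Truthful online scheduling of cloud workloads under uncertainty. arXiv:2203.01213.

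\bibitem{CKK} J.~Cembrano, M.~Klimm and M.~Knaack. Packing a knapsack with items owned by strategic agents. arXiv:2410.06080.

\bibitem{DG} S.~Dughmi and A.~Ghosh. Truthful assignment without money. arXiv:1001.0436.

\bibitem{FT} U.~Feige and M.~Tennenholtz. Mechanism design with uncertain inputs (to err is human, to forgive divine). STOC 2011. Theorem numbers refer to arXiv:1103.2520.

\bibitem{GKK} Y.~Giannakopoulos, E.~Koutsoupias and M.~Kyropoulou. The anarchy of scheduling without money. arXiv:1607.03688.

\bibitem{GH} A.~V.~Goldberg and J.~D.~Hartline. Competitiveness via consensus. SODA 2003.

\bibitem{LS} R.~Lavi and C.~Swamy. Truthful and near-optimal mechanism design via linear programming. FOCS 2005.

\bibitem{Myerson} R.~B.~Myerson. Optimal auction design. {\em Mathematics of Operations Research} 6 (1981), 58--73.

\bibitem{NS} N.~Nisan and M.~Szegedy. On the degree of Boolean functions as real polynomials. {\em Computational Complexity} 4 (1994), 301--313.

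\bibitem{PRST} R.~Porter, A.~Ronen, Y.~Shoham and M.~Tennenholtz. Fault tolerant mechanism design. {\em Artificial Intelligence} 172 (2008).

\bibitem{PT} A.~D.~Procaccia and M.~Tennenholtz. Approximate mechanism design without money. EC 2009.

\bibitem{PR} G.~Puccetti and L.~R\"uschendorf. Computation of sharp bounds on the distribution of a function of dependent risks. {\em Journal of Computational and Applied Mathematics} 236 (2012).

\bibitem{SGM} Z.~Scully, I.~Grosof and M.~Mitzenmacher. Uniform bounds for scheduling with job size estimates. arXiv:2110.00633.

\end{thebibliography}

\appendix

\section{Related work}
\label{sec:related}

{\bf Mechanisms without money.} Procaccia and Tennenholtz~\cite{PT} proposed approximation as a substitute for payments. This approach has been applied to assignment and knapsack problems~\cite{DG,CKK}, and to scheduling with strategic machines~\cite{GKK}. In these works players know their own inputs.

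{\bf Uncertain jobs.} Mechanisms with payments have been designed for tasks that may fail~\cite{PRST} and for cloud jobs with uncertain parameters~\cite{Cloud}. Scully, Grosof and Mitzenmacher~\cite{SGM} study queues in which size estimates have bounded multiplicative error. Their assumption resembles $c$-boundedness, but their setting has no incentives and their objective is response time.

{\bf Implementing lotteries.} Preserving incentives by rounding a fractional allocation with prescribed marginals is a familiar step. It appears in the work of Lavi and Swamy~\cite{LS} and in the fair-share scheduler of~\cite{FT}. The pairing of large with small values in Lemma~\ref{lem:coupling} is the basic step of rearrangement methods such as~\cite{PR}.

\section{Some additional proofs}

\subsection{Drawing the lotteries}
\label{sec:coupling}

\begin{proof} {\bf [Of Lemma~\ref{lem:coupling}.]}
We add the lotteries one at a time, keeping the sum $X$ of the prizes inside an interval of length $M$. Let $Y$ be the next prize. Using quantile functions, write $X$ as a nondecreasing function and $Y$ as a nonincreasing function of one uniform variable $\omega\in(0,1)$. Draw the earlier prizes from their conditional distribution given $X$. Between any two values of $\omega$, the variables $X$ and $Y$ change in opposite directions, each by at most $M$. So $X+Y$ also stays in an interval of length $M$. The final interval contains the expectation of the sum.
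\end{proof}

\subsection{Estimates for $\Psi$}
\label{sec:psi}

Let $x=\sqrt{2\ln(cn)/\ln c}>1$. Substituting $r=k+1$ in the definition of $\Psi$,
\[
\ln\Psi=\min_{r\ge2}\Bigl[\frac{\ln(cn)}r+\frac{r-3}2\ln c\Bigr]=\Bigl(x-\frac32+\min_{r\ge2}\frac{(r-x)^2}{2r}\Bigr)\ln c ,
\]
where $r$ ranges over integers. The choice $r=\lceil x\rceil$ shows that the last minimum lies between $0$ and $1/(2x)$.

If $\ln c/\ln n\to0$, then $x\to\infty$. Hence $\log_c\Psi\to\infty$, and the integer $k$ in~(\ref{eq:psi}) tends to infinity. Moreover $\ln\Psi=(1+o(1))\sqrt{2\ln c\,\ln n}$, which tends to infinity if $\ln c\cdot\ln n$ does. For fixed $c$ we get $\ln\Psi=\sqrt{2\ln c\,\ln n}-\frac32\ln c+o(1)$.

\subsection{Jobs that may exceed the deadline}
\label{sec:fit}

Suppose that every job has length $D$ with probability $\epsilon>0$, and length $cD$ otherwise. At most one job can get the whole machine, so some player gets it with probability at most $1/n$. If the scheduler is truthful, he cannot raise this probability by claiming that his length is surely $D$. On the instance in which this claim is true, $\opt=1$ and $W\le1/n+n\epsilon$. Letting $\epsilon\to0$ shows that no ratio below $n$ can be guaranteed without an additive term.

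\end{document}
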